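\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\title{General solutions of the bilinear negative KP and negative BKP hierarchies and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Lou and Qian obtained two negative KP (NKP) and two negative BKP (NBKP) hierarchies from nonlocal symmetries of bilinear equations. They left open how these hierarchies are related and what their $\tau$ functions are. We find the general local holomorphic solution of every flow of all four hierarchies. The two NKP hierarchies are gauge equivalent, and so are the two NBKP hierarchies. A Fredholm determinant in the first case, and a Fredholm Pfaffian in the second, puts the solutions in one-to-one correspondence with data that obey only linear equations. There are two applications. First, every solution of the $n$-th flow extends to a single convergent lattice $\tau$ function which solves the flows $0,1,\dots,n$ simultaneously. Second, every flow has a Painlev\'e property: the $\tau$ function continues holomorphically in $x$ to any simply connected domain on which the initial potential is holomorphic.
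\end{abstract}

\section{Introduction}

Nonlocal symmetries built from the eigenfunctions of a Lax pair are a standard source of new integrable equations. The basic example is the squared eigenfunction symmetry of the KP equation \cite{OS}, whose expansion in a parameter gives Lou's negative KP hierarchy \cite{Lou}. Hu, Lou and Qian \cite{HLQ} carried out such expansions for the bilinear KP and BKP equations.

To write down their hierarchies, fix $n\ge0$ and put
\[
N=n+1,\qquad g=\sum_{i=0}^n g_i\ep^i,\qquad h=\sum_{i=0}^n h_i\ep^i .
\]
We write $[\ep^\nu]$ for the coefficient of $\ep^\nu$, $\equiv$ for equality modulo $\ep^{N}$, and $D$ for Hirota's operators \cite{Hir}. The $n$-th NKP flow is
\begin{equation}\label{NKP}
\begin{gathered}
D_xD_tf\cdot f=[\ep^n]\,gh,\\
(D_y+D_x^2+\mu D_x-\lambda)f\cdot g\equiv0,\qquad
(D_y+D_x^2+\mu D_x-\lambda)h\cdot f\equiv0 .
\end{gathered}
\end{equation}
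Here $(\lambda,\mu)=(\ep,0)$ in the first hierarchy (Case 1) and $(\lambda,\mu)=(0,\ep)$ in the second (Case 2). The $n$-th NBKP flow is
\begin{equation}\label{NBKP}
\begin{gathered}
D_xD_tf\cdot f=[\ep^n]\,(D_x+2\kappa)g\cdot h,\\
(D_x^3-D_y-3\kappa D_x^2+3\kappa^2D_x+\lambda)f\cdot g\equiv0,\\
(D_x^3-D_y-3\kappa D_x^2+3\kappa^2D_x+\lambda)h\cdot f\equiv0,
\end{gathered}
\end{equation}
with $(\lambda,\kappa)=(\ep,0)$ in Case 1 and $(\lambda,\kappa)=(0,\ep)$ in Case 2.

In \cite{HLQ}, several flows with $n\le2$ were rewritten with one $\tau$ function through an ansatz involving extra variables $m,z_1,z_2$. It was not shown that this ansatz retains all solutions. The relation between the two cases and the structure of the $\tau$ functions were posed as open problems.

The closest earlier work is that of Aratyn, Nissimov and Pacheva \cite{ANP1,ANP2}. They take a KP Lax operator with infinitely many eigenfunctions, prescribe the evolution of these in infinitely many ``ghost'' times, and identify the result with the two-component KP hierarchy. Takasaki \cite{Tak} has recently obtained a similar identification for the negative flows of the direct linearization scheme. For BKP, the squared eigenfunction symmetry is studied in \cite{LW,CHH}, and the multicomponent theory is developed in \cite{KL}. Families of determinant solutions are known for the multicomponent long wave--short wave and Maccari systems, which are real forms of (\ref{NF}) below \cite{OMO,HC}. Fredholm determinant solutions of the modified KP and Toda equations are given in \cite{DS}, and inverse scattering for the real form of the flow $n=0$ is discussed in \cite{Fok}.

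These works construct classes of solutions or compare full hierarchies formally. A single flow, however, involves only $2n+3$ functions of three variables, and it does not prescribe the $t$-derivatives of $g$ and $h$. We start from an arbitrary solution of such a flow. Throughout, a \emph{local solution} is a germ of a holomorphic solution at the origin with $f(0,0,0)\neq0$. No boundary condition or genericity is assumed. For all $n$ and all four hierarchies we prove the following.
\begin{itemize}
\item Cases 1 and 2 are related by an explicit gauge transformation (Propositions \ref{p1} and \ref{p6}).
\item Every local solution is given by a Fredholm determinant or Pfaffian, with unique linear data (Propositions \ref{p3} and \ref{p8}). This is the main result.
\item The form with one $\tau$ function exists for every $n$, and every local solution extends to a convergent solution of it (Propositions \ref{p4} and \ref{p9}).
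\item Every local solution continues in $x$ to any simply connected domain on which its initial potential is holomorphic (Propositions \ref{p5} and \ref{p9}).
\end{itemize}
The first statement is elementary. To our knowledge the other three are new.

The Fredholm formulas belong to the tradition of the dressing method \cite{ZS,PS}, and may be viewed as a continuous superposition of binary Darboux transformations \cite{MS}. The algebra uses the free fermions of the Kyoto school \cite{JM}. The last statement is a $(2+1)$-dimensional counterpart of Domrin's theorems on $(1+1)$-dimensional soliton equations \cite{D1,D2}.

Section 2 treats the NKP hierarchies and section 3 the NBKP hierarchies. Section 4 discusses the scope of the results. The fermionic identities and the estimates used in both cases are collected in two appendices.

\section{General solution of the bilinear NKP hierarchies and its applications}

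We first remove $\lambda$ and $\mu$. In what follows $u=2(\ln f)_{xx}$.

\begin{prop}\label{p1}
Let $\theta=\frac12\mu x-(\lambda+\frac14\mu^2)y$, and define $G=\sum_{i\le n}G_i\ep^i$ and $H=\sum_{i\le n}H_i\ep^i$ by $g\equiv e^{\theta}G$, $h\equiv e^{-\theta}H$. Put
\[
\phi=(G_0,\dots,G_n)/f,\qquad \psi=(H_n,\dots,H_0)^T/f .
\]
In both cases (\ref{NKP}) is equivalent to
\begin{equation}\label{NF}
2(\ln f)_{xt}=\phi\psi,\qquad \phi_y=\phi_{xx}+u\phi,\qquad -\psi_y=\psi_{xx}+u\psi .
\end{equation}
Hence $(f,g,h)\mapsto(f,e^{\chi}g,e^{-\chi}h)$ modulo $\ep^N$, with $\chi=\frac12\ep x+(\ep-\frac14\ep^2)y$, maps the solutions of Case 1 bijectively onto those of Case 2.
\end{prop}

\begin{proof}
The last two equations of (\ref{NKP}) say that
\[
(\partial_y-\partial_x^2+\mu\partial_x-u+\lambda)\frac gf\equiv0,\qquad
(\partial_y+\partial_x^2+\mu\partial_x+u-\lambda)\frac hf\equiv0 .
\]
Conjugation by $e^{\pm\theta}$ removes $\lambda$ and $\mu$ from these operators, and $gh\equiv GH$.
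\end{proof}

Next we construct a lattice $\tau$ function on an arbitrary background, in the notation of Appendix A. Let $f_0(x,y)$ be holomorphic and nonzero near the origin, and let $u_0=2(\ln f_0)_{xx}$. Take solutions $\alpha_k(x,y)$ and $\beta_k(x,y)$, $k\ge0$, of
\begin{equation}\label{lin}
\alpha_y=\alpha_{xx}+u_0\alpha,\qquad -\beta_y=\beta_{xx}+u_0\beta .
\end{equation}
Set
\[
a=\sum_{k\ge0}\alpha_ke^*_{-1-k},\qquad b=\sum_{k\ge0}\beta_ke_k,\qquad
Q=\int_{(0,0)}^{(x,y)} ba\,dx+(ba_x-b_xa)\,dy .
\]
The one-form is closed by (\ref{lin}). The operators $a$, $b$ and all their derivatives anticommute. With $a^{(j)}=\partial_x^ja$ and $b^{(j)}=\partial_x^jb$, define for $m>0$
\[
\ket{U_0}=e^Q\ket0,\quad
\ket{U_m}=b^{(m-1)}\cdots b^{(1)}b\ket{U_0},\quad
\ket{U_{-m}}=a\,a^{(1)}\cdots a^{(m-1)}\ket{U_0}.
\]
For $m\in\mathbb Z$ let
\begin{equation}\label{tau}
\tau(m;s)=f_0\bra m\Gamma(s)\ket{U_m},\qquad \tau^{\pm}(m;s)=\tau(m\pm1;s\pm\{\ep\}).
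\end{equation}
These are formal power series in $s=(s_1,s_2,\dots)$. Each coefficient involves only finitely many $\alpha_k$ and $\beta_k$.

The equations in the next proposition are familiar members of the two-component KP hierarchy (compare \cite{JM,ANP2}). We prove them directly because no KP $\tau$ function is assumed to underlie $f_0$.

\begin{prop}\label{p2}
For all $m\in\mathbb Z$ and $\nu\ge0$,
\begin{gather}
D_xD_{s_{\nu+1}}\tau\cdot\tau=2[\ep^\nu]\,\tau^-\tau^+,\label{T1}\\
(D_y+D_x^2)\tau\cdot\tau^-=0,\qquad (D_y+D_x^2)\tau^+\cdot\tau=0 .\label{T2}
\end{gather}
\end{prop}

\begin{proof}
Each Taylor coefficient of these identities depends continuously on finitely many $\alpha_k,\beta_k$. The solution spaces of (\ref{lin}) are infinite dimensional by Lemma \ref{CK}. So, for a large $L$, we may assume that $\alpha_0,\dots,\alpha_L$ are linearly independent, that $\beta_0,\dots,\beta_L$ are linearly independent, and that the remaining functions vanish.

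A solution of (\ref{lin}) is determined by its restriction to a line $y=\mathrm{const}$. Hence for $l\le L$ the $x$-Wronskians of $\alpha_0,\dots,\alpha_l$ and of $\beta_0,\dots,\beta_l$ are not identically zero. It suffices to work near a point where none of them vanishes. Up to sign they are the values $\tau(m;0)/f_0$, so we may divide by the $\tau(m;s)$ that occur. Let $\av{\cdot}$ be the bracket (\ref{br}) formed with $\ket{U_m}$.

\emph{Step 1.} At each point there are a combination $\hat a$ of the $e_j^*$ and a combination $\hat b$ of the $e_j$ such that
\begin{equation}\label{ab}
\hat a\ket{U_m}=\ket{U_{m-1}},\quad \hat b\ket{U_m}=\ket{U_{m+1}},\quad
\partial_x\ket{U_m}=(\hat b\hat a+\text{scalar})\ket{U_m}.
\end{equation}
For $m=0$ take $\hat a=a$ and $\hat b=b$.

For $m>0$ take $\hat b=b^{(m)}$ and $\hat a=e^QXe^{-Q}$, where $X$ is a combination of the $e_k^*$, $k\ge0$, with $[X,b^{(j)}]_+=\delta_{j,m-1}$ for $j<m$. Since $bQ_x=0$, we have $\partial_x\ket{U_m}=b^{(m)}\ket{U_{m-1}}$, as required.

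For $m<0$ take $\hat a=(-1)^ma^{(-m)}$ and $\hat b=e^QXe^{-Q}$, where now $X$ is a combination of the $e_{-1-k}$ with $[X,a^{(j)}]_+=(-1)^j\delta_{j,-m-1}$ for $j<-m$. Then $\partial_x\ket{U_m}=-\hat a\hat b\ket{U_m}$, which has the required form.

By charge conservation $\av{\gamma_i\hat b}=0$. So (\ref{ab}) and the rule (\ref{rule}) give
\[
\av{\gamma_i\gamma_j^*}_x=\av{\gamma_i\hat a}\av{\gamma_j^*\hat b}.
\]
By (\ref{bos}), the factors on the right are $[\ep^i]\tau^-/\tau$ and $[\ep^j]\tau^+/\tau$. Summing over $i+j=\nu$ and using (\ref{cur}), we obtain (\ref{T1}). Taking $i=0$ and using (\ref{miwa}), we obtain
\begin{equation}\label{fay}
D_x\,\tau(m;s+\{\ep\})\cdot\tau(m;s)=\ep\,\tau(m-1;s)\,\tau(m+1;s+\{\ep\}).
\end{equation}

\emph{Step 2.} Let $m=0$, $\gamma=\gamma_i$, $\varphi=\av{\gamma a}$ and $v=\av{ba}=(\ln(\tau/f_0))_x$. The rule (\ref{rule}) gives
\begin{gather*}
\varphi_x=\av{\gamma a_x}-v\varphi,\qquad
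\av{\gamma a_x}_x=\av{\gamma a_{xx}}-\av{ba_x}\varphi,\\
v_x=\av{b_xa}+\av{ba_x}-v^2,\qquad
\varphi_y=\av{\gamma a_{xx}}+u_0\varphi-v\av{\gamma a_x}+\av{b_xa}\varphi .
\end{gather*}
Therefore $\varphi_y=\varphi_{xx}+(u_0+2v_x)\varphi$. This is the first equation of (\ref{T2}) for $m=0$.

\emph{Step 3.} Denote the first equation of (\ref{T2}) by $S_m$. The second is $S_{m+1}$ with $s$ shifted by $\{\ep\}$. We use Darboux's lemma \cite{MS}: if $\varphi$ and $\varphi_0$ solve $\pm\varphi_y=\varphi_{xx}+2(\ln f)_{xx}\varphi$, then $\varphi_0(\varphi/\varphi_0)_x$ solves the same equation with $f\varphi_0$ in place of $f$. Below, $\varphi_0=\varphi|_{\ep=0}$.

If $S_m$ holds, then $\varphi=\tau(m;s+\{\ep\})/\tau(m-1;s)$ solves the equation with the minus sign and $f=\tau(m-1;s)$. By (\ref{fay}) its transform is $\ep\tau^+(m;s)/\tau(m;s)$, which gives $S_{m+1}$.

If $S_{m+1}$ holds, then $\varphi=\tau(m;s-\{\ep\})/\tau(m+1;s)$ solves the equation with the plus sign and $f=\tau(m+1;s)$. By (\ref{fay}) its transform is $-\ep\tau^-(m;s)/\tau(m;s)$, which gives $S_m$. Thus $S_0$ implies every $S_m$.
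\end{proof}

We can now describe the general solution. A set of \emph{data} consists of the following holomorphic germs at the origin:
\begin{itemize}
\item $f_0(x,y)$ with $f_0(0,0)\ne0$, and $c(y,t)$ with $c(y,0)=1$;
\item a row $A=(A_0,\dots,A_n)$ and a column $B=(B_n,\dots,B_0)^T$ of functions of $(x,y,t)$, solving the first and the second equation of (\ref{lin}) respectively.
\end{itemize}
The dependence of $A$ and $B$ on $t$ is free. Writing $A(r)$ for $A(x,y,r)$, define the $N\times N$ kernel
\begin{equation}\label{K}
K(r,r')=\frac12\int_{(0,0)}^{(x,y)}B(r)A(r')\,dx+\bigl(B(r)A_x(r')-B_x(r)A(r')\bigr)dy .
\end{equation}
It acts on the segment $[0,t]$ by
\[
(AK)(r')=\int_0^tA(r)K(r,r')\,dr,\qquad (KB)(r)=\int_0^tK(r,r')B(r')\,dr' .
\]

\begin{prop}\label{p3}
The formulas
\begin{equation}\label{gen}
f=c\,f_0\det(1+K),\quad \phi=\bigl(A(1+K)^{-1}\bigr)(t),\quad \psi=\bigl((1+K)^{-1}B\bigr)(t)
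\end{equation}
define a bijection from the data $(f_0,c,A,B)$ onto the local solutions of (\ref{NF}), and hence onto those of the $n$-th flow of either NKP hierarchy.
\end{prop}

\begin{proof}
\emph{The formulas give a solution.} In (\ref{tau}) take
\begin{equation}\label{coef}
\alpha_{i+lN}=(-2)^l\partial_t^lA_i|_{t=0},\qquad
\beta_{i+lN}=2^l\partial_t^lB_i|_{t=0}\qquad(0\le i\le n,\ l\ge0).
\end{equation}
By Lemma \ref{conv}, $\tau$ converges as a function of $s_1,\dots,s_N$ when the later times vanish. Equations (\ref{T1}) for $\nu\le n$, and (\ref{T2}) modulo $\ep^N$, contain no derivatives in the later times.

Restrict to $m=0$ and to the line on which $s_N=t/2$ and all other $s_k$ vanish. Then $f=c\tau$, $G\equiv c\tau^-$, $H\equiv c\tau^+$ solve (\ref{NF}), since the factor $c(y,t)$ drops out of these equations.

By (\ref{gam}) and (\ref{coef}), $[\gamma_i(r),a]_+=A_i(r)$ and $[\gamma_j^*(r),b]_+=B_j(r)$. Apply Lemma \ref{gauss} with $Z=a+b$. Then $V=(A,B^T)$, and $-\frac12EW$ is block diagonal with blocks $K(r,r')$ and $K(r',r)^T$. The two blocks have the same determinant, so the lemma gives (\ref{gen}).

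\emph{Uniqueness.} A local solution of (\ref{NF}) is determined by
\[
f|_{t=0},\qquad f|_{x=0},\qquad \tilde\xi=(\phi,\phi_x,\psi,\psi_x)|_{x=0}.
\]
Indeed, suppose that $\ln f$ is known through order $t^j$. The two linear equations are of second order in $x$, so together with $\tilde\xi$ they determine $\phi$ and $\psi$ through order $t^j$. The first equation and $f|_{x=0}$ then determine $\ln f$ through order $t^{j+1}$.

\emph{Inversion on $x=0$.} Let $\xi=(A,A_x,B,B_x)|_{x=0}$. We claim that the map $\xi\mapsto\tilde\xi$ defined by (\ref{gen}) is a bijection of germs.

For power series in $y,t,r,r',\dots$ use the norm $\sum|\text{coefficient}|\,\rho^{j}\delta^{l}$, where $j$ is the degree of the monomial in $y$ and $l$ is its total degree in the other variables. This norm is submultiplicative. Identifying two of the variables $t,r,r',\dots$ does not increase it, and $\int_0^tdr$ has norm at most $\delta$.

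On $x=0$ we have
\[
K=\frac12\int_0^y\bigl(B(r)A_x(r')-B_x(r)A(r')\bigr)dy,\qquad K_x=\frac12B(r)A(r').
\]
Both are bounded bilinear expressions in $\xi$, with bounds independent of $\delta$. Expand (\ref{gen}) and its $x$-derivative in Neumann series. This gives
\begin{equation}\label{inv}
\tilde\xi=\xi+\sum_{k\ge1}M_k(\xi,\dots,\xi),
\end{equation}
where $M_k$ is $(2k+1)$-linear and contains $k$ integrations over $[0,t]$. Thus $\|M_k\|\le(C\delta)^k$, with $C$ independent of $\delta$.

Given $\tilde\xi$, choose $\rho$ and $L$ so that $\|\tilde\xi\|\le L$ for all small $\delta$. On the ball $\|\xi\|\le L+1$, the sum in (\ref{inv}) and its Lipschitz constant are $O(\delta)$. So for small $\delta$ the map $\xi\mapsto\tilde\xi-\sum M_k(\xi,\dots,\xi)$ is a contraction of this ball, and (\ref{inv}) has a solution. The solution is unique among germs, because each $M_k$ raises the order in $t$. This proves the claim.

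\emph{Bijectivity.} Given a local solution, we must take $f_0=f|_{t=0}$. Then (\ref{inv}) determines $\xi$, Lemma \ref{CK} determines $A$ and $B$, and $f|_{x=0}$ determines $c$, with $c(y,0)=1$. By the uniqueness statement, the solution built from these data is the given one.
\end{proof}

Thus the general solution depends on $4N+2$ free functions of two variables, namely $f_0$, $c$ and $\xi$.

\medskip
\noindent{\bf Example 1.} Let $n=0$, $f_0=c=1$, $A=\alpha(x,y)p(t)$ and $B=\beta(x,y)q(t)$. Then (\ref{gen}) gives
\[
f=1+\frac12\int_0^tpq\,dr\int_{(0,0)}^{(x,y)}\bigl(\beta\alpha\,dx+(\beta\alpha_x-\beta_x\alpha)\,dy\bigr),\qquad g_0=A,\quad h_0=B .
\]
Finite sums of such products give kernels of finite rank, and hence Grammian solutions. Truncating the Taylor series of $A$ and $B$ in $t$ shows that every local solution is a locally uniform limit of Grammian solutions on the background $f_0$.

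\medskip
The first application concerns the form with one $\tau$ function. Let $T_\nu$ be the time of the $\nu$-th flow, and put
\[
\partial(\ep)=\sum_{k=1}^n\ep^k\partial_{z_k},\qquad \mathcal D=D_m+\sum_{k=1}^n\ep^kD_{z_k}.
\]
As usual, $e^{\sigma D_m}F\cdot F=F(m+\sigma)F(m-\sigma)$.

\begin{prop}\label{p4}
Let $(f,g,h)$ be a local solution of (\ref{NKP}). There are functions $F(m)$, $m\in\mathbb Z$, of $(x,y,T_0,\dots,T_n,z_1,\dots,z_n)$, all holomorphic on one neighbourhood of the origin, such that
\begin{equation}\label{one}
\begin{gathered}
D_xD_{T_\nu}F\cdot F=[\ep^\nu]\,e^{\mathcal D}F\cdot F\qquad(0\le\nu\le n),\\
(D_y+D_x^2+\mu D_x-\lambda)e^{\mathcal D/2}F\cdot F\equiv0 .
\end{gathered}
\end{equation}
At $z=0$, $T_0=\dots=T_{n-1}=0$, $T_n=t$ they satisfy
\begin{equation}\label{res}
f=F(0),\qquad g\equiv e^{-\partial(\ep)}F(-1),\qquad h\equiv e^{\partial(\ep)}F(1).
\end{equation}
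Conversely, (\ref{res}) sends every solution of (\ref{one}) to a solution of (\ref{NKP}).
\end{prop}

\begin{proof}
Put $F^\pm(m)=e^{\pm\partial(\ep)}F(m\pm1)$. The first line of (\ref{one}) is $D_xD_{T_\nu}F\cdot F=[\ep^\nu]F^-F^+$. After the shifts $z_k\to z_k\mp\frac12\ep^k$, the second line says that $(F,F^-,F^+)$ satisfies the last two equations of (\ref{NKP}) for every $m$. This proves the converse.

For existence, take the data given by Proposition \ref{p3} and the function $\tau$ defined by (\ref{coef}). Write $\theta=\sum_{k\ge1}\theta_k\ep^k$ and set
\begin{equation}\label{F}
\begin{gathered}
F(m)=\Lambda\,\tau(m;s),\qquad \Lambda=c(y,T_n)\exp\Bigl(-\sum_{k=1}^nz_k\theta_k\Bigr),\\
s_k=\frac{z_k}k+\frac{T_{k-1}}2\quad(k\le n),\qquad s_N=\frac{T_n}2,\qquad s_k=0\quad(k>N).
\end{gathered}
\end{equation}
Lemma \ref{conv} gives a common domain of holomorphy, and $F^\pm\equiv\Lambda e^{\mp\theta}\tau^\pm$. Since $(\ln\Lambda)_x$ depends on $z$ only, the factor $\Lambda$ drops out of the equations. Propositions \ref{p1} and \ref{p2} now give (\ref{one}). The first part of the proof of Proposition \ref{p3} gives (\ref{res}).
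\end{proof}

\noindent{\bf Example 2.} In Case 1 with $n\ge2$, the coefficient of $\ep^2$ in the second line of (\ref{one}) is
\[
\bigl(D_{z_2}+\tfrac14D_{z_1}^2\bigr)(D_y+D_x^2)e^{\frac12D_m}F\cdot F=D_{z_1}e^{\frac12D_m}F\cdot F .
\]
This is the last equation of Example 3 in \cite{HLQ}, where $\frac12D_{z_1}^2$ should read $\frac14D_{z_1}^2$.

\medskip
\noindent{\bf Remark.} By Proposition \ref{p2}, the same $\tau$ solves all the higher flows as a formal series. It need not converge in the next time. Take $f_0=1$, $B=0$ and $A_i=1/(1+2t)$. Then $\alpha_k=4^ll!$ with $l=\lfloor k/N\rfloor$, and $\tau(-1;s)=\sum_k\alpha_kp_k(-s)$ diverges on the $s_{N+1}$-axis.

\medskip
The second application is the Painlev\'e property.

\begin{prop}\label{p5}
Let $(f,g,h)$ be a local solution of (\ref{NKP}). Suppose that $u(x,y,0)$ extends holomorphically to $\mathcal X\times\{|y|<\rho\}$, where $\mathcal X\subset\mathbb C$ is a simply connected domain containing $0$. Then, for some $\delta>0$, the functions $f,g_i,h_i$ extend holomorphically to $\mathcal X\times\{|y|<\delta,\ |t|<\delta\}$. Consequently $u$, $g_i/f$ and $h_i/f$ are meromorphic there. In particular, if $\mathcal X=\mathbb C$, then $f$ is entire in $x$.
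\end{prop}

\begin{proof}
Take the data given by Proposition \ref{p3}. The germs $\xi$ and $c$ are holomorphic on a bidisc in $(y,t)$, which we choose inside $|y|<\rho$. Integrating $(\ln f_0)_{xx}=u_0/2$ extends $f_0$, without zeros, to $x\in\mathcal X$. Lemma \ref{CK} extends $A$ and $B$ to the product of $\mathcal X$ with the bidisc. By Lemma \ref{conv}, every $\tau(m;s)$ is then holomorphic for $x\in\mathcal X$, with $y$ and $s$ in a polydisc that does not depend on $x$. Now use (\ref{res}) and (\ref{F}).
\end{proof}

Some hypothesis on $u(x,y,0)$ is necessary, because by Proposition \ref{p3} this germ is arbitrary.

\section{General solution of the bilinear NBKP hierarchies and its applications}

We follow the same order for (\ref{NBKP}). Let
\[
E=\begin{pmatrix}0&I_N\\-I_N&0\end{pmatrix}.
\]

\begin{prop}\label{p6}
Let $\theta=-\kappa x-(\lambda+\kappa^3)y$, $g\equiv e^\theta G$, $h\equiv e^{-\theta}H$, and
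\[
\Phi=(G_0,\dots,G_n,H_n,\dots,H_0)/f .
\]
In both cases (\ref{NBKP}) is equivalent to
\begin{equation}\label{BNF}
2(\ln f)_{xt}=\Phi_xE\,\Phi^T,\qquad \Phi_y=\Phi_{xxx}+3u\Phi_x .
\end{equation}
Hence $(f,g,h)\mapsto(f,e^\chi g,e^{-\chi}h)$ modulo $\ep^N$, with $\chi=-\ep x+(\ep-\ep^3)y$, maps the solutions of Case 1 bijectively onto those of Case 2.
\end{prop}

\begin{proof}
The operator in the last two equations of (\ref{NBKP}) equals $(D_x-\kappa)^3-(D_y-\kappa^3-\lambda)$. These equations therefore become $(D_x^3-D_y)f\cdot G\equiv0$ and $(D_x^3-D_y)H\cdot f\equiv0$. Also $(D_x+2\kappa)g\cdot h\equiv D_xG\cdot H$. Division by $f^2$ gives (\ref{BNF}).
\end{proof}

Let $f_0$ and $u_0$ be as before. This time let all the $\alpha_k$ and $\beta_k$ solve
\begin{equation}\label{Blin}
\alpha_y=\alpha_{xxx}+3u_0\alpha_x ,
\end{equation}
and put
\[
a=\sum_{k\ge0}(\alpha_ke^*_{-1-k}+\beta_ke_k),\qquad
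Q=\int_{(0,0)}^{(x,y)}aa_x\,dx+(aa_y-2a_xa_{xx})\,dy .
\]
The form is closed because $(aa_x)_y=(aa_y)_x-2a_xa_y$ and $a_xa_y=(a_xa_{xx})_x$. Let $\ket{U_m}=e^Q\ket0$ for even $m$ and $\ket{U_m}=ae^Q\ket0$ for odd $m$. Define $\tau$ and $\tau^\pm$ by (\ref{tau}).

\begin{prop}\label{p7}
For all $m\in\mathbb Z$ and $\nu\ge0$,
\begin{gather}
D_xD_{s_{\nu+1}}\tau\cdot\tau=2[\ep^\nu]\,D_x\tau^-\cdot\tau^+,\label{B1}\\
(D_x^3-D_y)\tau\cdot\tau^\pm=0 .\label{B2}
\end{gather}
\end{prop}

\begin{proof}
We prove this with arbitrary constants of integration in $Q$. As before, we may assume that only finitely many creation operators occur.

For $m>0$, the value $\tau(m;0)/f_0$ is, up to sign, the Pfaffian of the coefficients of $e_ie_j$ $(i,j<m)$ in $Q$, bordered by $\beta_0,\dots,\beta_{m-1}$ if $m$ is odd. The same holds for $m<0$ with $e^*_{-1-i}$ and $\alpha_i$. These Pfaffians are nonzero if $\alpha_0\beta_0\ne0$ and the constants are generic. By continuity it suffices to treat that case.

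Form the bracket with $\ket{U_m}$. Write $\gamma=\gamma_i$, $\gamma^*=\gamma_j^*$ and
\[
\varphi=[\ep^i]\tau^-/\tau,\qquad \varphi^*=[\ep^j]\tau^+/\tau,\qquad v=(\ln(\tau/f_0))_x .
\]
By (\ref{cur}), equation (\ref{B1}) follows from
\begin{equation}\label{key}
\av{\gamma\gamma^*}_x=\varphi_x\varphi^*-\varphi\varphi^*_x .
\end{equation}

\emph{Even $m$.} Put $\varphi_k=\av{\gamma a^{(k)}}$ and $v_{kl}=\av{a^{(k)}a^{(l)}}$, so that $\varphi=\varphi_0$ and $v=v_{01}$. The rule (\ref{rule}) gives
\begin{gather*}
\varphi_x=\varphi_1-v\varphi,\qquad \varphi_{1,x}=\varphi_2-v\varphi_1,\qquad
\varphi_{2,x}=\varphi_3+v_{12}\varphi-v_{02}\varphi_1,\\
v_x=v_{02}-v^2,\qquad v_{02,x}=v_{12}+v_{03}-vv_{02},\\
\varphi_y=\varphi_3-2v\varphi_2+2v_{02}\varphi_1-v_{03}\varphi+3u_0\varphi_x .
\end{gather*}
The first five relations yield
\begin{align*}
\varphi_{xx}&=\varphi_2-2v\varphi_1+(v^2-v_x)\varphi,\\
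\varphi_{xxx}&=\varphi_3-2v\varphi_2+(2v^2-4v_x)\varphi_1+(6vv_x-v_{03})\varphi .
\end{align*}
Hence $\varphi_y=\varphi_{xxx}+3(u_0+2v_x)\varphi_x$. The same computation applies to $\varphi^*$. This proves (\ref{B2}) for even $m$. It then holds for odd $m$ as well, by a shift of $s$ and the antisymmetry of $D_x^3-D_y$.

The rule (\ref{rule}) also gives
\[
\av{\gamma\gamma^*}_x=\av{\gamma a_x}\av{\gamma^*a}-\av{\gamma a}\av{\gamma^*a_x}.
\]
Since $\av{\gamma a_x}=\varphi_x+v\varphi$, and likewise for $\gamma^*$, this is (\ref{key}).

\emph{Odd $m$.} Choose an annihilation operator $X$ with $[X,a]_+=1$, and let $\hat a=e^QXe^{-Q}$. Then
\[
\hat a\ket{U_m}=e^Q\ket0,\qquad \partial_x\ket{U_m}=a_x\hat a\ket{U_m},\qquad
\partial_xe^Q\ket0=-a_x\ket{U_m}.
\]
Thus $\av{\gamma\hat a}=\varphi$ and $\av{\gamma a_x}=-\varphi_x-v\varphi$, and likewise for $\gamma^*$. Now (\ref{rule}) gives
\[
\av{\gamma\gamma^*}_x=\av{\gamma\hat a}\av{\gamma^*a_x}-\av{\gamma a_x}\av{\gamma^*\hat a},
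\]
which is again (\ref{key}).
\end{proof}

The data now consist of $f_0$ and $c$ as before, together with a row
\[
V=(A_0,\dots,A_n,B_n,\dots,B_0)
\]
of holomorphic germs in $(x,y,t)$ that solve (\ref{Blin}). With $V=V(r)$ and $\tilde V=V(r')$, define the skew-symmetric $2N\times2N$ kernel
\begin{multline}\label{W}
W(r,r')=\int_{(0,0)}^{(x,y)}\bigl(V_x^T\tilde V-V^T\tilde V_x\bigr)dx\\
+\bigl(V_y^T\tilde V-V^T\tilde V_y-2V_{xx}^T\tilde V_x+2V_x^T\tilde V_{xx}\bigr)dy .
\end{multline}

\begin{prop}\label{p8}
With $W$ acting on $[0,t]$, the formulas
\begin{equation}\label{Bgen}
f=c\,f_0\det\bigl(1-\tfrac12EW\bigr)^{1/2},\qquad \Phi=\Bigl(V\bigl(1-\tfrac12EW\bigr)^{-1}\Bigr)(t)
\end{equation}
define a bijection from the data $(f_0,c,V)$ onto the local solutions of (\ref{BNF}), and hence onto those of the $n$-th flow of either NBKP hierarchy. The square root is the Fredholm Pfaffian, equal to $1$ at $t=0$.
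\end{prop}

\begin{proof}
Define $\alpha_k,\beta_k$ by (\ref{coef}). Proposition \ref{p7} and Lemma \ref{conv} show that $f=c\tau$, $G\equiv c\tau^-$, $H\equiv c\tau^+$ solve (\ref{BNF}) for $m=0$ on the line $s_N=t/2$. In Lemma \ref{gauss} take $Z=a$. For creation operators $P,R$ we have
\[
\bra0\eta_p\eta_qPR\ket0=[\eta_p,R]_+[\eta_q,P]_+-[\eta_p,P]_+[\eta_q,R]_+ .
\]
So the kernel in that lemma is (\ref{W}), and the solution is (\ref{Bgen}).

The induction on powers of $t$ used for Proposition \ref{p3} shows that a local solution is determined by $f|_{t=0}$, $f|_{x=0}$ and $\tilde\xi=(\Phi,\Phi_x,\Phi_{xx})|_{x=0}$.

Let $\xi=(V,V_x,V_{xx})|_{x=0}$, and use the same norms as before. The kernels $W_x$ and $W_{xx}=V_{xx}^T\tilde V-V^T\tilde V_{xx}$ are bounded bilinear expressions in $\xi$ on $x=0$. So is $W$. Its terms with $y$-derivatives cause no loss, because
\[
\int_0^y(y^j)_y\,y^l\,dy=\frac j{j+l}\,y^{j+l}\qquad(j\ge1,\ l\ge0).
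\]
The Neumann series for $\Phi$, $\Phi_x$ and $\Phi_{xx}$ therefore give an equation of the form (\ref{inv}), with $\|M_k\|\le(C\delta)^k$. The same contraction argument shows that $\xi\mapsto\tilde\xi$ is a bijection of germs.

A local solution thus determines in turn $f_0$, $\xi$, $V$ (by Lemma \ref{CK}) and $c$. By uniqueness these data reproduce it.
\end{proof}

Both applications carry over.

\begin{prop}\label{p9}
(i) Proposition \ref{p4} holds for (\ref{NBKP}), with (\ref{one}) replaced by
\begin{equation}\label{Bone}
\begin{gathered}
D_xD_{T_\nu}F\cdot F=[\ep^\nu]\,(2\kappa-D_x)e^{\mathcal D}F\cdot F\qquad(0\le\nu\le n),\\
(D_x^3-D_y-3\kappa D_x^2+3\kappa^2D_x+\lambda)e^{\mathcal D/2}F\cdot F\equiv0 .
\end{gathered}
\end{equation}
(ii) Proposition \ref{p5} holds for (\ref{NBKP}).
\end{prop}

\begin{proof}
We have $(2\kappa-D_x)e^{\mathcal D}F\cdot F=(D_x+2\kappa)F^-\cdot F^+$. After the shifts $z_k\to z_k\mp\frac12\ep^k$, the second line of (\ref{Bone}) gives the last two equations of (\ref{NBKP}) for $(F,F^-,F^+)$. This proves the converse part of (i).

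For existence, define $F$ by (\ref{F}), using the $\theta$ and $\tau$ of this section and the data from Proposition \ref{p8}. Again $F^\pm\equiv\Lambda e^{\mp\theta}\tau^\pm$, and $\Lambda$ drops out. Propositions \ref{p6} and \ref{p7} and Lemma \ref{conv} then give (i).

For (ii), extend $f_0$ by integration and $V$ by Lemma \ref{CK}. Lemma \ref{conv} extends every $\tau(m;s)$ to $x\in\mathcal X$, and (\ref{res}) extends $f$, $g$ and $h$.
\end{proof}

\noindent{\bf Example 3.} In Case 2 with $n\ge2$, the coefficient of $\ep^2$ in the second line of (\ref{Bone}) is
\[
\Bigl[\bigl(D_{z_2}+\tfrac14D_{z_1}^2\bigr)(D_x^3-D_y)-3D_x^2D_{z_1}+6D_x\Bigr]e^{\frac12D_m}F\cdot F=0 .
\]
This is the last equation of Example 10 in \cite{HLQ}, with the same correction as in Example 2.

\section{Conclusion and discussions}

Every flow of the four negative hierarchies of \cite{HLQ} has been reduced to linear equations, and formulas (\ref{gen}) and (\ref{Bgen}) give all its local solutions. This answers the two questions of \cite{HLQ} on the relation between the hierarchies and on their $\tau$ functions. It also shows that no solution is lost in the form with one $\tau$ function. In the KP case the result is a converse to the construction of \cite{ANP1,ANP2}: the lattice and all the other negative times can be built from one solution of one flow, and they converge up to the order of that flow.

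The results concern holomorphic solutions, including real analytic ones, and are local in $y$ and $t$. We have not treated solutions of finite smoothness, continuation through poles of the initial potential, or the bilinear B\"acklund transformations of the higher flows.

\appendix
\renewcommand{\thesection}{Appendix~\Alph{section}.}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section{Fermionic identities.}

Let $e_j,e_j^*$ $(j\in\mathbb Z)$ be free fermions, with $[e_i,e_j^*]_+=\delta_{ij}$ and all other anticommutators zero. For $k\ge0$, the creation operators $e_k,e^*_{-1-k}$ kill $\bra0$, and the annihilation operators $e_k^*,e_{-1-k}$ kill $\ket0$. For $m>0$ let $\bra m=\bra0e_0^*\cdots e_{m-1}^*$ and $\bra{-m}=\bra0e_{-1}\cdots e_{-m}$. Put
\[
J_k=\sum_je_je^*_{j+k},\qquad \Gamma(s)=\exp\sum_{k\ge1}s_kJ_k,\qquad
\{\ep\}=\bigl(\ep,\tfrac12\ep^2,\tfrac13\ep^3,\dots\bigr).
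\]
Define $p_k(s)$ by $\exp\sum s_k\zeta^k=\sum p_k(s)\zeta^k$, with $p_k=0$ for $k<0$.

For fixed $m$ and $s$ write
\[
\bra w=\bra m\Gamma(s),\qquad \gamma_i=\Gamma^{-1}e_{m-1-i}\Gamma,\qquad \gamma_j^*=\Gamma^{-1}e^*_{m+j}\Gamma .
\]
The bosonization formulas \cite{JM,AZ} read
\begin{equation}\label{bos}
\bra{m-1}\Gamma(s-\{\ep\})=\sum_{i\ge0}\ep^i\bra w\gamma_i,\qquad
\bra{m+1}\Gamma(s+\{\ep\})=\sum_{j\ge0}\ep^j\bra w\gamma_j^* .
\end{equation}
Keeping the terms of $J_{\nu+1}$ that do not kill $\bra m$ gives
\begin{equation}\label{cur}
\partial_{s_{\nu+1}}\bra w=\sum_{i+j=\nu}\bra w\gamma_i\gamma_j^* .
\end{equation}
The second formula of (\ref{bos}) at level $m-1$, with $\bra{m-1}=\bra me_{m-1}$, gives
\begin{equation}\label{miwa}
\bra m\Gamma(s+\{\ep\})=\bra w+\sum_{j\ge0}\ep^{j+1}\bra w\gamma_0\gamma_j^* .
\end{equation}

Let $\ket U$ be a product of linear combinations of fermions applied to $e^Q\ket0$, where $Q$ is quadratic in creation operators. If $\av{w|U}\neq0$, put
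\begin{equation}\label{br}
\av{X}=\bra wX\ket U/\av{w|U}.
\end{equation}
For $X,Y,P,R$ linear in the fermions, Wick's theorem \cite{AZ,HB} states that
\[
\av{XYPR}=\av{XY}\av{PR}-\av{XP}\av{YR}+\av{XR}\av{YP}.
\]
Consequently, if $\partial\bra w=0$ and $\partial\ket U=(PR+\text{scalar})\ket U$ for a derivative $\partial$, then
\begin{equation}\label{rule}
\partial\av{XY}=\av{(\partial X)Y}+\av{X\,\partial Y}+\av{XR}\av{YP}-\av{XP}\av{YR}.
\end{equation}
If $PR$ is replaced by a sum of such products, the last two terms are summed accordingly.

Now let $m=0$, $s_N=t/2$, and $s_k=0$ for $k\ne N$. From $[J_N,e_j]=e_{j-N}$ and $[J_N,e_j^*]=-e^*_{j+N}$ we get
\begin{equation}\label{gam}
\gamma_i(t)=\sum_{l\ge0}\frac{(-t/2)^l}{l!}e_{-1-i-lN},\qquad
\gamma_j^*(t)=\sum_{l\ge0}\frac{(t/2)^l}{l!}e^*_{j+lN}.
\end{equation}
Put $(\eta_1,\dots,\eta_{2N})=(\gamma_0,\dots,\gamma_n,\gamma_n^*,\dots,\gamma_0^*)$, and let $E$ be the matrix of section 3.

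\begin{lemma}\label{gauss}
Let $Q$ be quadratic and $Z$ linear in the creation operators. Put
\[
W_{pq}(r,r')=\bra0\eta_p(r)\eta_q(r')Q\ket0,\qquad V_p(r)=[\eta_p(r),Z]_+ .
\]
Then, as power series in $t$ and with kernels acting on $[0,t]$,
\[
\bra0\Gamma e^Q\ket0=\det\bigl(1-\tfrac12EW\bigr)^{1/2},\qquad
\frac{\bra0\Gamma\eta_p(t)Ze^Q\ket0}{\bra0\Gamma e^Q\ket0}=\Bigl(V\bigl(1-\tfrac12EW\bigr)^{-1}\Bigr)_p(t).
\]
\end{lemma}

\begin{proof}
The $\eta_p(r)$ are annihilation operators, so they all anticommute. Hence (\ref{cur}) integrates to
\[
\bra0\Gamma=\bra0e^{M},\qquad M=\frac14\int_0^t\sum_{p,q}E_{pq}\eta_p(r)\eta_q(r)\,dr .
\]
Form brackets between $\bra0e^{\sigma M}$ and $e^Q\ket0$. Let
\[
\Delta=\bra0e^{\sigma M}e^Q\ket0,\qquad C_{pq}(r,r')=\av{\eta_p(r)\eta_q(r')},\qquad \Psi_p(r)=\av{\eta_p(r)Z}.
\]
Wick's theorem gives
\[
\partial_\sigma C=\tfrac12CEC,\qquad \partial_\sigma\Psi=\tfrac12\Psi EC,\qquad
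\partial_\sigma\ln\Delta=-\tfrac14\operatorname{tr}(EC),
\]
where products and traces include integration over $[0,t]$. At $\sigma=0$ we have $C=W$, $\Psi=V$ and $\Delta=1$. The unique solution is
\[
C=W(1-\tfrac\sigma2EW)^{-1},\quad \Psi=V(1-\tfrac\sigma2EW)^{-1},\quad \Delta^2=\det(1-\tfrac\sigma2EW).
\]
Put $\sigma=1$.
\end{proof}

\section{Estimates.}

Let $\mathcal X\ni0$ be a simply connected domain, and let $\mathcal Y,\mathcal T$ be discs centred at $0$. Let $f_0$ be holomorphic and without zeros on $\mathcal X\times\mathcal Y$. The first lemma is a classical form of the Cauchy--Kovalevskaya argument.

\begin{lemma}\label{CK}
Let $d=2$ for either equation of (\ref{lin}), and $d=3$ for (\ref{Blin}). Any values $\partial_x^j\alpha|_{x=0}$, $j<d$, holomorphic on $\mathcal Y\times\mathcal T$, determine a unique solution holomorphic on $\mathcal X\times\mathcal Y\times\mathcal T$.
\end{lemma}

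\begin{proof}
Uniqueness follows from the Taylor series in $x$. For existence let $I=\int_0^x$. The function $\omega=\partial_x^d\alpha$ has to solve $\omega=\omega_0+\mathcal L\omega$, where $\omega_0$ is holomorphic and determined by the given values. Here $\mathcal L=\pm\partial_yI^2-u_0I^2$ if $d=2$, and $\mathcal L=\partial_yI^3-3u_0I^2$ if $d=3$.

Each term of $\mathcal L^k\omega_0$ contains at least $2k$ integrations and at most $k$ derivatives in $y$. Integrate along a path in $\mathcal X$, and apply Cauchy's inequality with a loss of $\eta/k$ in the $y$-radius at each step, where $\eta>0$ is small. On compact sets this gives
\[
|\mathcal L^k\omega_0|\le C^{k+1}(k/\eta)^k/(2k)!\,.
\]
So $\sum_k\mathcal L^k\omega_0$ converges locally uniformly.
\end{proof}

\begin{lemma}\label{conv}
Let the $A_i$ and $B_i$ be holomorphic on $\mathcal X\times\mathcal Y\times\mathcal T$. Let $\tau$ be the series of section 2 or section 3 with coefficients (\ref{coef}). There is $\delta>0$, depending only on $N$ and $\mathcal T$, such that every $\tau(m;s_1,\dots,s_N,0,\dots)$ is holomorphic for $(x,y)\in\mathcal X\times\mathcal Y$ and $|s_k|<\delta$.
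\end{lemma}

\begin{proof}
Fix $m$ and a compact subset of $\mathcal X\times\mathcal Y$. The constants $C\ge1$ below may depend on both. Let $R=4/\operatorname{radius}(\mathcal T)$, and put $\omega_k=R^ll!$ with $l=\lfloor k/N\rfloor$. By Cauchy's inequality, $\alpha_k$, $\beta_k$ and any fixed number of their derivatives are bounded by $C\omega_k$. The coefficients of $Q$ are therefore bounded by $C\omega_k\omega_{k'}$.

Choose $\delta$ with $N\delta\le1$ and $eNR\delta<1$, and let $|s_k|\le\delta$. For $l=\lfloor k/N\rfloor\ge1$, Cauchy's inequality on the circle $|\zeta|^N=l/(N\delta)$ gives
\[
|p_k(s)|\le(eN\delta/l)^l,\qquad\text{so that}\qquad \omega_k|p_k(s)|\le(eNR\delta)^l .
\]
Let $\pi_k$ be the supremum of $|p_{k-j}(s)|$ over these $s$ and over $0\le j\le N+|m|$. A bounded shift of $k$ changes $\omega_k$ by at most a polynomial factor. Hence $S=\sum_k\omega_k\pi_k$ is finite.

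Expand $\ket{U_m}=\sum_IX_I\,e_I\ket0$, where $I$ runs over finite sets of creation operators and $e_I$ is their ordered product. Then
\[
\tau=f_0\sum_IX_IY_I,\qquad Y_I=\bra m\Gamma e_I\ket0 .
\]
Up to sign, $X_I$ is the Pfaffian of the coefficients of $Q$ indexed by $I$, bordered by the coefficients of the at most $|m|$ linear factors in $\ket{U_m}$. By Wick's theorem $Y_I$ is also a Pfaffian. Up to sign its nonzero entries are
\[
\bra0e_j^*\Gamma e_k\ket0=p_{k-j}(s),\qquad \bra0e_{-1-j}\Gamma e^*_{-1-k}\ket0=p_{k-j}(-s)\qquad(0\le j<|m|),
\]
and, by (\ref{cur}),
\[
\bra0\Gamma e_ke^*_{-1-k'}\ket0=\sum_{\nu=0}^ns_{\nu+1}\sum_{i+j=\nu}\int_0^1p_{k-j}(\sigma s)\,p_{k'-i}(-\sigma s)\,d\sigma .
\]
These entries are bounded by $\pi_k$ and by $C\pi_k\pi_{k'}$ respectively.

Both Pfaffians have order at most $|I|+|m|$. Take the weights $\omega_k$ and $\pi_k$ out of their rows and columns. By Hadamard's inequality, a Pfaffian of order at most $M$ with entries bounded by $C$ is bounded by $(C^2M)^{M/4}$. Each index $k$ labels two creation operators, so
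\[
\sum_I\sup|X_IY_I|\le\sum_{j\ge0}\bigl(C^2(j+|m|)\bigr)^{(j+|m|)/2}\,\frac{(2S)^j}{j!}<\infty .
\]
The series for $\tau$ therefore converges locally uniformly.
\end{proof}

\end{document}
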